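# The Spectral Form Factor of Gapped Matrix Models at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study double scaled matrix models with of order $1/\hbar$ degenerate ground states below a gap, a class containing the Bessel model and $\mathcal N=2$ Jackiw–Teitelboim (JT) supergravity. We construct these models non-perturbatively, as limits of positive matrix integrals at fixed small $\hbar$. We prove that their kernel reduces to a sine-kernel, as Saraswat conjectured for supergravity. We then prove a single formula for the connected spectral form factor that holds at all times, with relative error $O(\hbar^{2/3}\log^2\hbar)$. It contains both the double trumpet and the $\tau$-scaled ramp and plateau, and it removes the early time mismatch of the sine-kernel approximation. Finally, we show that the apparently sharp transitions in the form factor are rounded by a universal Airy profile. Supergravity has two such transitions when its gap is below $0.0142$.

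## 1 Introduction

The ramp and plateau of the spectral form factor are basic signatures of random matrix statistics in black hole spectra [2]. In JT gravity the ramp comes from the double trumpet, while the plateau is invisible at any fixed genus [3]. The matrix model of $\mathcal N=2$ JT supergravity [4,5] has an additional feature: $\Gamma\sim1/\hbar$ BPS states sit at zero energy, separated by a gap $E_0$ from a continuum with leading density $\rho_0$. Here $\hbar=e^{-S_0}$.

Saraswat [1] studied the form factor of such systems and showed that its connected part $C(t)$ depends only on the random sector. That work extracted a sine-kernel from the Bessel model, conjectured the same kernel for supergravity, and used it to predict the ramp and plateau. It found that the prediction disagrees with the double trumpet at $t=0$, even as $\hbar\to0$, and left open the problem of describing all time scales.

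The closest general results concern the $\tau$-scaling limit, in which $\tau=\hbar t$ is fixed [6]. Okuyama and Sakai [7] computed corrections to this limit, and to the sine-kernel, for a general background of topological gravity. Their expansions are formal, and the form factor coefficients are singular at $\tau=0$ and at extrema of $\rho_0$. Rigorous results reaching the plateau rest on identities special to the classical ensembles, such as the Gaussian and Laguerre ones [8,9]. For Wigner matrices the form factor has been controlled for $t\ll N^{5/11}$ [10].

We prove that, at fixed $\beta>0$ and uniformly in $t\in\mathbb R$,

$$
\boxed{\;C(t)=\big[1+O(\hbar^{2/3}\log^2\hbar)\big]\,G(t),\qquad G(t)=\int_{E_0}^\infty dE\,e^{-2\beta E}\min\Big\{\frac{\sqrt{\beta^2+t^2}}{2\pi},\,\rho_0(E)\Big\}\;}\tag{1.1}
$$

With $t$ in place of $\sqrt{\beta^2+t^2}$, $G$ is the expression proposed in [6] and used in [1]. The replacement is suggested by the exact correlator of the Airy model (see Eq. (4.4) of [7]). Our contribution is to construct the non-perturbative models and to prove (1.1) for them, without exact solvability or a genus expansion.

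In **Section 2** we collect the identities we need and define the class of models.

In **Section 3** we show that the double scaling limit exists. We also prove a sine-kernel estimate valid for every pair of energies, including the edge and the gap.

In **Section 4** we prove (1.1). We then resolve the transitions associated with extrema of $\rho_0$.

In **Sections 5 and 6** we apply these results to the Bessel model and to $\mathcal N=2$ JT supergravity.

We conclude in **Section 7**. Two appendices contain the Riemann–Hilbert analysis and an estimate for oscillatory integrals.

## 2 General Aspects of Gapped Models

### 2.1 Form Factor and Kernel

Write $Z=\Gamma+Z_R$, where $Z_R$ is the partition function of the random sector. Set $s=\beta+it$ and $\Delta=E_1-E_2$. The constant $\Gamma$ drops out of $C(t)=\langle Z(s)Z(\bar s)\rangle_{\rm con.}$ [1]. For a kernel with the reproducing property $\int K(E_1,E_2)^2dE_2=K(E_1,E_1)$, we have

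$$
C(t)=\langle Z_R(2\beta)\rangle-\iint K^2e^{-sE_1-\bar sE_2}=\frac12\iint\big|e^{-sE_1}-e^{-sE_2}\big|^2K^2 ,\tag{2.1}
$$

with integrals over $E_1,E_2>0$. It follows that

$$
C(t)-C(0)=\iint e^{-\beta(E_1+E_2)}(1-\cos t\Delta)\,K^2,\qquad
\partial_t^2C=\iint\Delta^2K^2\,e^{-sE_1-\bar sE_2}.\tag{2.2}
$$

Since $C$ is even, we take $t\ge0$.

### 2.2 The Class of Spectral Densities

We consider

$$
\rho_0(E)=\frac{M(E)\sqrt{E-E_0}}{2\pi\hbar E}\,\Theta(E-E_0),\qquad \Gamma=\frac{M(0)\sqrt{E_0}}{\hbar},\tag{2.3}
$$

where $E_0>0$ and $M$ are independent of $\hbar$. Let $k=\sqrt{z-E_0}$, with $\operatorname{Im}k>0$ off $[E_0,\infty)$. On the cut we use the boundary value $k>0$. Define $F(k)=k^2M(E_0+k^2)/(E_0+k^2)$. We assume:

- **(H1)** $M$ is entire, positive on $[0,\infty)$, and $|M(z)|\le ce^{c\sqrt{|z|}}$.
- **(H2)** $\rho_0$ has finitely many critical points in $(E_0,\infty)$.
- **(H3)** For some $\nu\in\{0,1\}$ and $0<\delta\le\frac12$, with $h(x)=\min(x,x^\nu)$,
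$$\operatorname{Re}F(k)\ge c\min(|k|^2,|k|^{1-\nu})\quad\text{whenever}\quad|\operatorname{Im}k|\le\delta\,h(|\operatorname{Re}k|).$$

Every polynomial $M$ that is positive on $[0,\infty)$ qualifies, with $\nu=1$ and $\delta$ small. We check the conditions for supergravity in Section 6.

Positive constants $c$, and the constants in $O(\cdot)$, may depend on $M$, $E_0$ and $\beta$. They never depend on $\hbar$, $t$ or the energies. The symbol $\lesssim$ also allows a factor $e^{c\sqrt E}$ for each energy involved, which is harmless under the thermal weights in (2.2).

## 3 The Non-Perturbative Kernel

### 3.1 Matrix Integrals and Their Double Scaling Limit

Let $a(z)=(1-z/\Lambda)^{-1/2}$. By (H3), $\rho_0\ge c\min(k,1/k)/\hbar$, so $\int\rho_0=\infty$. For each integer $N\geq 1$ we can therefore choose a cutoff $\Lambda$ with $\int_{E_0}^\Lambda a\rho_0\,dE=N$, and $\Lambda\to\infty$ as $N\to\infty$. Define

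$$
g(z)=\int_{E_0}^\Lambda\log(z-E)\,a\rho_0\,dE,\qquad
\varphi_N(z)=\frac1{2\hbar}\int_{E_0}^z\frac{Mka}{z}\,dz,\qquad
w=a\,e^{-2\operatorname{Re}(g+i\varphi_N)}.\tag{3.1}
$$

Our finite model has $N$ eigenvalues in $(0,\Lambda)$, with joint density proportional to $\prod_{i<j}(E_i-E_j)^2\prod_iw(E_i)$.

This is an ensemble of Wishart type. Indeed, the jumps of $g'$ and $i\varphi_N'$ across $(E_0,\Lambda)$ cancel, and the endpoint singularities of their sum are removable. Only a pole at $0$ remains, with residue $-\Gamma/2$. Hence $w=E^\Gamma a\,e^{-U}$ with $U$ entire. For integer $\Gamma$, the model describes $Q^\dagger Q$ for a complex $N\times(N+\Gamma)$ matrix $Q$, and so has exactly $\Gamma$ zero modes.

**Result 1.** *Fix a sufficiently small $\hbar$. As $N\to\infty$, the Christoffel–Darboux kernel converges locally uniformly to a kernel $K$ with the reproducing property. Both $\langle Z_R(s)\rangle$ and $C(t)$ converge to their expressions in terms of $K$.*

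The proof is in Appendix A, which also gives the following description of $K$. For two-component vectors write $[x,y]=x_2y_1-x_1y_2$. Then

$$
K(E_1,E_2)=\frac{[v(E_1),v(E_2)]}{E_1-E_2}.\tag{3.2}
$$

Let $\varphi$ be $\varphi_N$ with $a=1$, and set $\psi=\varphi-\pi/4$. Near $E_0$, define analytic functions $\zeta$ and $\xi$ by $\frac23\zeta^{3/2}=\varphi$ and $\xi=(\zeta/k^2)^{1/4}$. For a small fixed $r$,

$$
v=\frac{R}{\sqrt\pi}\begin{pmatrix}k^{-1/2}\cos\psi\\ k^{1/2}\sin\psi\end{pmatrix}\quad(E>E_0+\tfrac r2),\qquad
v=R\begin{pmatrix}\xi\operatorname{Ai}(-\zeta)\\ \xi^{-1}\operatorname{Ai}'(-\zeta)\end{pmatrix}\quad(|E-E_0|<r).\tag{3.3}
$$

These formulas are exact. The matrix $R(E)$ differs between the two regions. In each it is analytic with $\det R=1$, and $R-1$ and its derivatives are $O(\hbar)$.

For $0<E<E_0-r/2$, $v$ equals $e^{-i\varphi}$ times a bounded analytic vector. There $e^{-i\varphi}$ is exponentially small in $1/\hbar$ and vanishes like $E^{\Gamma/2}$ at the origin.

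### 3.2 Emergence of the Sine-Kernel

Let $m(E)=(|E-E_0|+\hbar^{2/3})^{1/2}$ and $m_j=m(E_j)$.

**Result 2.** *For all $E_1,E_2>0$,*

$$
|K-K_{\sin}|\lesssim\frac1{m_1m_2},\qquad K_{\sin}(E_1,E_2)=\frac{\sin\big(\pi\int_{E_2}^{E_1}\rho_0\,dE\big)}{\pi(E_1-E_2)}.\tag{3.4}
$$

Global kernel asymptotics for ordinary one-cut ensembles were obtained in [12].

*Proof.* Call a vector $x(E)$ *slow* if

$$|x_1|+m^2|\partial_Ex_1|\lesssim m^{-1/2},\qquad|x_2|+m^2|\partial_Ex_2|\lesssim m^{1/2}.$$

Multiplication by $R$ preserves this property, because $m\ge\hbar^{1/3}$.

Near the edge, $\xi\asymp\hbar^{-1/6}$ and $1+|\zeta|\asymp m^2\hbar^{-2/3}$. The standard Airy asymptotics and (3.3) therefore give $|v_1|\lesssim m^{-1/2}$ and $|v_2|\lesssim m^{1/2}$ everywhere. Together with the exponential decay in the gap, they also show that $v$ is slow for $E\le E_0+3\hbar^{2/3}$.

For $E\ge E_0+\hbar^{2/3}$ we instead have

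$$
v=\frac{u_+e^{i\psi}+u_-e^{-i\psi}}{2\sqrt\pi},\qquad u_\pm\ \text{slow},\qquad[u_+,u_-]=-2i.\tag{3.5}
$$

In the first region of (3.3), $u_\pm=R\,(k^{-1/2},\mp ik^{1/2})^T$. In the second, $u_\pm$ is obtained from $v$ by replacing $\operatorname{Ai}$ with $\operatorname{Ai}\mp i\operatorname{Bi}$ and multiplying by $\sqrt\pi e^{\mp i\psi}$. The value of the bracket is exact, by $\det R=1$ and the Airy Wronskian.

If $|\Delta|\ge\frac14\max(m_1^2,m_2^2)$, the bounds on $v$ show that $K$ and $K_{\sin}$ are separately $\lesssim1/(m_1m_2)$. Otherwise $m\asymp m_1\asymp m_2$ between the two energies, and one of two cases occurs.

1. Both energies are at most $E_0+3\hbar^{2/3}$. Slowness of $v$ gives $|K|\lesssim m^{-2}$. The same bound holds for $K_{\sin}$, which is $O(\hbar^{-2/3})$ and vanishes if both energies lie in the gap.
2. Both energies are at least $E_0+\hbar^{2/3}$. Insert (3.5) into (3.2) and replace $u_\pm(E_2)$ by $u_\pm(E_1)$. By slowness this changes $K$ by $\lesssim m^{-2}$. What remains is exactly $K_{\sin}$.

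In the second case we may assume that both energies lie in one region of (3.3). If they do not, then $|\Delta|\ge r/2$ and the size bounds suffice. ∎

## 4 The Connected Form Factor at All Times

**Result 3.** *For sufficiently small $\hbar$,*

$$
C(t)-G(t)=\begin{cases}O(\hbar|s|^{3/2}),&|s|\le\hbar^{-2/3},\\[2pt] O(\log^2\hbar),&\text{all }t.\end{cases}\tag{4.1}
$$

Since $G\ge c\min(|s|,1/\hbar)$, this implies (1.1). We prove the two lines in turn.

### 4.1 Early Times

We express $K^2$ through a matrix-valued projector, as in [13]. Appendix A gives a locally bounded matrix $\Pi(z)$, analytic off $[0,\infty)$, with discontinuity

$$\Pi_+-\Pi_-=-2\pi i\,v\,(-v_2,\ v_1).$$

For $|k|^2\ge c\hbar^{2/3}$ it satisfies

$$
k^{\sigma_3/2}(\Pi-\Pi_0)k^{-\sigma_3/2}=O(\epsilon),\qquad\Pi_0=\frac12\begin{pmatrix}1&-i/k\\ ik&1\end{pmatrix},\tag{4.2}
$$

where $\sigma_3=\operatorname{diag}(1,-1)$ and

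$$
\epsilon(z)=\frac\hbar{|k|^3}+\frac\hbar{|k|}+\exp\Big(-\frac c\hbar\operatorname{dist}(z,[0,\infty))\min(|k|,|k|^{-1})\Big).
$$

By (3.2), the trace of the product of the discontinuities at $E_1$ and $E_2$ is $4\pi^2\Delta^2K^2$. The last form of (2.1) therefore becomes

$$
C=\frac1{8\pi^2}\int_\gamma\!\int_\gamma H\operatorname{tr}\big[\Pi(z_1)\Pi(z_2)\big]dz_1dz_2,\qquad
H=\frac{(e^{-sz_1}-e^{-sz_2})(e^{-\bar sz_1}-e^{-\bar sz_2})}{(z_1-z_2)^2}.\tag{4.3}
$$

Here $\gamma$ surrounds $[0,\infty)$ at distance $\eta=\beta/|s|$. On and inside $\gamma$,

$$
H=O\Big(e^{-2\beta\min_j\operatorname{Re}z_j}\,(\eta+|z_1-z_2|)^{-2}\Big).\tag{4.4}
$$

Together with $\Pi=O(|z|^{1/2})$ at infinity, this justifies the contour deformation.

**Main term.** Replace $\Pi$ by $\Pi_0$ and collapse the contours. This replaces $\Delta^2K^2$ by $(k_1/k_2+k_2/k_1)/4\pi^2$ on $E_j>E_0$. Changing variables to $k_j$ and using Plancherel's theorem gives

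$$
\begin{aligned}
C_0&=\frac{e^{-2\beta E_0}}{8\pi^2}\iint_{\mathbb R^2}\frac{|e^{-sk_1^2}-e^{-sk_2^2}|^2}{(k_1-k_2)^2}dk_1dk_2\\
&=\frac{e^{-2\beta E_0}}{8\pi|s|}\int_{\mathbb R}|\ell|\,e^{-\beta\ell^2/2|s|^2}d\ell=\frac{|s|\,e^{-2\beta E_0}}{4\pi\beta}.
\end{aligned}\tag{4.5}
$$

This is the double trumpet.

**Error term.** Assume $|s|\le\hbar^{-2/3}$. On $\gamma$ we have $|k|^2\ge\eta\ge\beta\hbar^{2/3}$, so (4.2) applies and $\epsilon$ is bounded. By symmetry in $z_1,z_2$,

$$
|C-C_0|\le c\int_\gamma\epsilon(z_1)J(z_1)|dz_1|,\qquad J(z_1)=\int_\gamma|H|\Big(\Big|\frac{k_1}{k_2}\Big|+\Big|\frac{k_2}{k_1}\Big|\Big)|dz_2|.
$$

Both ratios are at most $(1+|z_1-z_2|/\eta)^{1/2}$, so (4.4) gives $J=O(1/\eta)$. For large $\operatorname{Re}z_1$ we split the integral at $\operatorname{Re}z_2=\frac12\operatorname{Re}z_1$. This improves the bound to

$$
J(z)=O\big(\eta^{-1}e^{-\beta\operatorname{Re}z}+|k|^{-3}\Theta(|k|-1)\big).
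$$

For the first term, $e^{-x}=O(x^{-3})$ and $\hbar^2=O(\eta^3)$ give $\epsilon=O(\hbar|k|^{-3}+\hbar|k|^3)$. Since $\int_\gamma|k|^{-3}|dz|=O(\eta^{-1/2})$, this term contributes $O(\hbar\eta^{-3/2})$. The second term contributes at most

$$
c\int_1^\infty\frac{dk}{k^2}\big(\hbar+e^{-c\eta/\hbar k}\big)=O(\hbar/\eta).
$$

Thus $C-C_0=O(\hbar|s|^{3/2})$.

Finally, $C_0-G=\int_{E_0}^\infty e^{-2\beta E}(|s|/2\pi-\rho_0)_+\,dE$. Because $\rho_0\ge c\min(k,1/k)/\hbar$, the integrand vanishes unless $k$ or $1/k$ is $O(\hbar|s|)$. Hence $C_0-G=O(\hbar^2|s|^3)$, which is $O(\hbar|s|^{3/2})$ in this range. This proves the first line of (4.1).

### 4.2 Ramp and Plateau

We now use the first identity in (2.2). We have $|K_{\sin}|\lesssim\min(1/\hbar,1/|\Delta|)$. Both this function and $m^{-2}$ have local integrals of order $\log(1/\hbar)$. Result 2 gives

$$
|K^2-K_{\sin}^2|\lesssim|K_{\sin}|\,(m_1^{-2}+m_2^{-2})+m_1^{-2}m_2^{-2}.
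$$

Replacing $K$ by $K_{\sin}$ therefore costs $O(\log^2\hbar)$, uniformly in $t$.

Next put $E_2=E$ and restrict to $\Delta>0$ by symmetry. The range $\Delta>1$ contributes $O(1)$. On $\Delta<1$, replacing $e^{-\beta\Delta}$ by $1$ costs $O(\log(1/\hbar))$. Also $C(0)=O(1)$ by Section 4.1. With $\Phi(E)=2\pi\int_0^E\rho_0$ and

$$
I_\theta(E)=\int_0^1\frac{1-\cos(\theta(E+\Delta)-\theta(E))}{\Delta^2}\,d\Delta,
$$

the product formula for cosines gives

$$
C(t)=\frac1{\pi^2}\int_0^\infty dE\,e^{-2\beta E}\Big(I_\Phi+I_{tE}-\tfrac12I_{\Phi+tE}-\tfrac12I_{\Phi-tE}\Big)+O(\log^2\hbar).\tag{4.6}
$$

The phase $\Phi-tE$ can have degenerate stationary points, so we need an estimate that is insensitive to them. Appendix B proves the following. Suppose that on $[n,n+2]$ the derivative $\theta'$ is absolutely continuous, $|\theta'|\le B$ with $B\ge2$, and $\operatorname{arcsinh}\theta'$ has total variation $V$. Then

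$$
\int_n^{n+1}\Big|I_\theta(E)-\frac\pi2|\theta'(E)|\Big|dE=O(1+V\log B).\tag{4.7}
$$

Let $B_n=2+\sup_{[n,n+2]}\Phi'$. By (H1), $\log B_n=O(\log(1/\hbar)+\sqrt n)$. By (H2), each of the four derivatives $\theta'$ in (4.6) has a bounded number of monotone pieces. There are two cases.

- If $t\le2B_n$, then $V$ and $\log B$ are both $O(\log B_n)$.
- If $t>2B_n$, the three phases containing $t$ have $V=O(B_n/t)$ and $B\le2t$. Then $V\log B=O(\log B_n)$. The phase $\Phi$ is treated as in the first case.

So (4.7) is always $O(\log^2B_n)$. Summed with weights $e^{-2\beta n}$, these errors total $O(\log^2\hbar)$. The main terms combine to

$$
\frac1{2\pi}\Big(\Phi'+t-\tfrac12(\Phi'+t)-\tfrac12|\Phi'-t|\Big)=\min\Big\{\frac t{2\pi},\rho_0\Big\}.
$$

Replacing $t$ by $|s|$ changes the integral by $O(1)$. This proves the second line of (4.1). ∎

### 4.3 Transitions at Extrema of the Density

Let $E_*$ be a critical point of $\rho_0$ with $\rho_0''(E_*)\ne0$. Define

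$$
t_*=2\pi\rho_0(E_*),\qquad b=-\pi\rho_0''(E_*),\qquad y=(t-t_*)/b^{1/3},
$$

using the real cube root. The function $G$ has a singularity of power $3/2$ at $|s|=t_*$. The true form factor is smooth there, on the time scale $|b|^{1/3}\sim\hbar^{-1/3}$. A crossover at the Heisenberg time was found for the Gaussian ensemble in [8]. Like [7,9], we use time derivatives to factorize the double integral.

**Result 4.** *Suppose that all other solutions of $\rho_0(E)=\rho_0(E_*)$ are simple, and that $\rho_0$ does not tend to $\rho_0(E_*)$ at infinity. Then, for bounded $y$,*

$$
\partial_y^2C=-e^{-2\beta E_*}\operatorname{Ai}(y)^2+O(\hbar^{1/6}).\tag{4.8}
$$

*If $E_*$ is also the global maximum, then*

$$
C=\langle Z_R(2\beta)\rangle-e^{-2\beta E_*}\int_y^\infty(x-y)\operatorname{Ai}(x)^2dx+o(1).\tag{4.9}
$$

*Proof.* Let $W(s)=\int_0^\infty vv^Te^{-sE}dE$. By (2.2) and (3.2),

$$
\partial_t^2C=W_{11}(s)W_{22}(\bar s)+W_{22}(s)W_{11}(\bar s)-2W_{12}(s)W_{12}(\bar s).\tag{4.10}
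$$

Split $W$ with a smooth cutoff at $E-E_0\sim\hbar^{1/3}$. On the lower piece, the $j$-th derivative of $vv^T$ is $O(\hbar^{-1/3-5j/6})$, by (3.3) and the decay in the gap. There are no boundary terms at $0$, since $vv^T$ vanishes there to order $\Gamma$. Repeated integration by parts makes this piece $O(t^{-2})$ for $t\ge c/\hbar$.

On the upper piece insert (3.5). The phases are $-tE$ and $\pm2\psi-tE$, and each derivative of an amplitude costs at most $\hbar^{-1/3}$. Away from the solutions of $2\pi\rho_0=t$ the phase derivatives are at least $ct$, so these parts are again $O(t^{-2})$. Simple stationary points contribute $O(\hbar^{1/2})$.

Near $E_*$, put $x=b^{1/3}(E-E_*)$. The phase $2\psi-tE$ equals a constant minus $yx+x^3/3$, plus higher order terms. Stationary phase at a cubic point gives

$$
W(s)=\tfrac12|b|^{-1/3}\operatorname{Ai}(y)\,\big(u_+u_+^Te^{2i\psi-sE}\big)\big|_{E_*}+O(\hbar^{1/2}).
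$$

The same holds for $W(\bar s)$, with $u_-$ and $e^{-2i\psi-\bar sE}$. Substituting into (4.10) and using $[u_+,u_-]^2=-4$ proves (4.8).

At a global maximum, with $y\ge1$, the $x$-derivative of the phase has size at least $c(y+x^2)$ in a fixed neighborhood of $E_*$. Two integrations by parts give $W=O(\hbar^{1/3}y^{-2})$, so $\partial_y^2C=O(y^{-4})$. By the Riemann–Lebesgue lemma, $C\to\langle Z_R(2\beta)\rangle$ and $\partial_tC\to0$ as $t\to\infty$. Integrating (4.8) twice from infinity, with dominated convergence, gives (4.9). ∎

### 4.4 Comparison with the Disconnected Part

The diagonal of (3.4) gives $\langle Z_R(\beta)\rangle=\int\rho_0e^{-\beta E}dE+O(\log(1/\hbar))$. Suppose that $\int\rho_0e^{-\beta E}dE<\Gamma$. This condition is independent of $\hbar$ and holds at low temperature. Then $|\Gamma+\langle Z_R(s)\rangle|^2\ge c/\hbar^2$, while $C=O(1/\hbar)$ by Result 3. The dominance of the disconnected part found in [1] thus holds uniformly in time, with relative correction $O(\hbar)$.

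## 5 Spectral Form Factor of the Bessel Model

Here $M=1$ and $E_0=\tilde\Gamma^2$, where $\tilde\Gamma=\hbar\Gamma$. The entire function $U'$ vanishes at infinity, so $U$ is constant. The finite model is therefore a Jacobi ensemble, with $N=(\sqrt\Lambda-\sqrt{E_0})/2\hbar$. Its hard edge limit is the Bessel kernel of order $\Gamma$ in the variable $E/\hbar^2$ [14]. Our $K$ is thus exactly the kernel used in [1].

The density has its global maximum at $E_*=2\tilde\Gamma^2$, where

$$
t_*=\frac1{2\hbar\tilde\Gamma},\qquad y=(16\hbar\tilde\Gamma^5)^{1/3}(t-t_*).
$$

The time $t_*$ is the onset of the plateau identified in [1]. Evaluating the integral in (4.9) gives the shape of the transition:

$$
C=\langle Z_R(2\beta)\rangle-\frac{e^{-4\beta\tilde\Gamma^2}}3\Big(2y^2\operatorname{Ai}(y)^2-2y\operatorname{Ai}'(y)^2-\operatorname{Ai}(y)\operatorname{Ai}'(y)\Big)+o(1).\tag{5.1}
$$

At $t=t_*$, the form factor is still below the plateau by $e^{-4\beta\tilde\Gamma^2}/(6\sqrt3\,\pi)$. Since $G$ is constant for $t\ge t_*$, the difference $C-G$ cannot tend to zero uniformly in time. The second line of (4.1) is therefore optimal for our class, up to the logarithms.

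## 6 Spectral Form Factor of $\mathcal N=2$ JT Supergravity

### 6.1 Kernel and Double Trumpet

A fixed R-charge sector with BPS states has [4,5]

$$
M=\frac{\sinh2\pi k}{4\pi^2k},\qquad\Gamma=\frac{\sin2\pi\sqrt{E_0}}{4\pi^2\hbar},\qquad0<E_0<\frac14 .
$$

The function $M$ is positive on $[0,\infty)$ precisely when $E_0<1/4$, so (H1) holds in the whole BPS window. Condition (H2) is checked in Section 6.2.

For (H3), take $\nu=0$ and note that $F=k\sinh(2\pi k)/[4\pi^2(k^2+E_0)]$ is even. In the region of (H3) with $\operatorname{Re}k>0$, each of its three factors has argument $O(\delta)$. For the hyperbolic sine this follows from $\tan\arg\sinh(x+iy)=\coth x\tan y$. Also $|F|\ge c\min(|k|^2,|k|)$ there. So (H3) holds for small $\delta$.

On compact subsets of $(E_0,\infty)$, Result 2 and the midpoint rule give

$$
K(x_+-x_-,\,x_++x_-)=\frac{\sin(2\pi x_-\rho_0(x_+))}{2\pi x_-}+O\Big(1+\frac{x_-^2}\hbar\Big).\tag{6.1}
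$$

The leading term, whose peak has height of order $1/\hbar$, is the kernel conjectured in [1].

At $t=0$, Result 3 gives

$$
C(0)=\frac{e^{-2\beta E_0}}{4\pi}+O(\hbar).
$$

This agrees with the double trumpet, whereas the sine-kernel computation in [1] gave $\int_{E_0}^\infty e^{-2\beta E}dE/(2\pi^2E)$. Section 4.1 explains the difference. At macroscopic separations the average of $\Delta^2K^2$ is $(k_1/k_2+k_2/k_1)/4\pi^2$, while a sine-kernel gives $1/2\pi^2$. Such separations contribute at leading order when $t=O(1)$, so no non-perturbative effect is needed to account for the mismatch.

### 6.2 Transitions at Small Gap

With $x=2\pi k$, the density is proportional to $\sinh x/(x^2+4\pi^2E_0)$. Its critical points solve

$$
4\pi^2E_0=2x\tanh x-x^2.\tag{6.2}
$$

The right side vanishes at $x=0$ and has derivative $2\tanh x\,(1-x\tanh x)$. It increases up to the root $x_0\approx1.1997$ of $x\tanh x=1$, and then decreases to $-\infty$. There are thus at most two solutions, which proves (H2). Their number is decided by

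$$
E_c=\frac{2-x_0^2}{4\pi^2}\approx0.0142 .
$$

For $E_0>E_c$ the density is increasing, and $2\pi\rho_0=t$ has one solution, as was assumed in [1].

For $E_0<E_c$ the density has a non-degenerate local maximum followed by a non-degenerate local minimum. Between the two corresponding times, $2\pi\rho_0=t$ has three solutions. The single-root formula of [1] does not apply there, but (1.1) does. Both extrema satisfy the assumptions for (4.8). The form factor therefore passes through two Airy transitions on its way to the plateau.

## 7 Conclusions and Future Directions

We constructed a class of gapped double scaled models, including $\mathcal N=2$ JT supergravity throughout its BPS window. We showed that one formula describes their connected form factor from $t=0$ to the plateau, and that its singularities at non-degenerate extrema of the density are rounded by a universal Airy profile.

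Three questions remain. First, we defined the non-perturbative theory by the matrix integral, while [1,5] define it by a string equation. The two definitions agree for the Bessel model. For supergravity the string equation has infinite order, and we have not proved that they agree. Second, at generic fixed $\tau$ the formal expansion of [7] predicts an absolute error $O(\hbar)$, smaller than our uniform bound. Equation (4.10) may be a route to proving it. Third, we kept $\beta$ and $E_0$ fixed. The limits $E_0\to0$ and $E_0\to1/4$, where $\hbar\Gamma$ vanishes, require a separate analysis.

## Appendix A: Existence of the Double Scaling Limit

We use the steepest descent method of Deift and Zhou, in the form developed in [11]. The point requiring care is uniformity in $N$ at fixed $\hbar$.

**The Riemann–Hilbert problem.** By [15], the orthogonal polynomials of degrees $N$ and $N-1$ and their Cauchy transforms form a matrix $Y$ with unit determinant. It is analytic off $[0,\Lambda]$ and satisfies

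$$
Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad Yz^{-N\sigma_3}\to1\quad(z\to\infty).
$$

Its first column $Ye_1$ is entire. Its second column is bounded at $0$ and is $O(|z-\Lambda|^{-1/2})$ at $\Lambda$.

The kernel $K_N$ has the form (3.2), with $v=(w/2\pi i)^{1/2}Ye_1$. The matrix $\Pi=Y\operatorname{diag}(1,0)Y^{-1}$ has the discontinuity stated in Section 4.1. We may multiply $Y$ on the left by a constant matrix of unit determinant without affecting either fact.

Set $T=Ye^{-g\sigma_3}$. On the support, $g_+-g_-=2\pi iN-2i\varphi_{N+}$ and $\varphi_{N-}=-\varphi_{N+}$. So $T$ has jumps

$$
\begin{pmatrix}1&ae^{-2i\varphi_N}\\0&1\end{pmatrix}\ \text{on }(0,E_0),\qquad
\begin{pmatrix}e^{2i\varphi_{N+}}&a\\0&e^{2i\varphi_{N-}}\end{pmatrix}\ \text{on }(E_0,\Lambda).
$$

**The lens.** Put $L=\sqrt{\Lambda-E_0}$, $k=L\sin\vartheta$ and $p=L\vartheta$. The half-strip $|\operatorname{Re}\vartheta|\le\pi/2$, $\operatorname{Im}\vartheta>0$, with its sides identified, parametrizes the complement of $[E_0,\Lambda]$. In this variable

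$$
\frac{d\varphi_N}{dp}=\frac{\sqrt\Lambda}{\hbar L}\,F(k).
$$

Define the lens by $\operatorname{Im}p<\frac\delta4h(|\operatorname{Re}p|)$. Inside it, $|\operatorname{Re}k|\ge\frac2\pi|\operatorname{Re}p|$, $\operatorname{Im}k\le2\operatorname{Im}p$ and $|k|\asymp|p|$. Hence (H3) applies. Integrating vertically from the real axis, where $\varphi_N$ is real, gives

$$
\operatorname{Im}\varphi_N\ge\frac c\hbar\,\operatorname{Im}p\,\min(|k|^2,|k|^{1-\nu}),\tag{A.1}
$$

uniformly in $N$. Let $X=T$ outside the lens, and

$$
X=T\begin{pmatrix}1&0\\ \mp e^{2i\varphi_N}/a&1\end{pmatrix}
$$

in the part of the lens with $\pm\operatorname{Im}z>0$. Across $(\Lambda,\infty)$, $a$ changes sign and $\varphi_N$ changes by $2\pi N$, so no jump is created there. On $(E_0,\Lambda)$ the jump of $X$ is $\left(\begin{smallmatrix}0&a\\-1/a&0\end{smallmatrix}\right)$.

**Parametrices.** Let $q=ka=\sqrt\Lambda\tan\vartheta$ and $d=(e^{i\vartheta}/a)^{1/2}$. Both are analytic and nonzero off $[E_0,\Lambda]$. On the cut, $q_-=e^{i\pi}q_+$ and $d_+d_-=1/a$. Therefore

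$$
P=\frac{q^{-\sigma_3/2}}{\sqrt2}\begin{pmatrix}i&1\\-1&-i\end{pmatrix}d^{\sigma_3}
$$

has unit determinant and the same jump as $X$ on $(E_0,\Lambda)$. Near $\Lambda$, $XP^{-1}$ has no jump and is $O(|z-\Lambda|^{-1/2})$, so it is analytic. No local parametrix is needed there. This simplification is familiar for Jacobi weights with exponent $-\frac12$; compare [16].

In the disc $|z-E_0|<r$, the function $(\hbar\varphi_N)^{2/3}$ is a conformal coordinate, uniformly in large $N$. We use the standard Airy parametrix $P_{\rm Ai}$ of [11]. It has exactly the jumps of $X$ in the disc, and it equals $P\,(1+O(1/\varphi_N))$ wherever $|\varphi_N|\ge c$.

**The remainder.** Let $R=XP_{\rm Ai}^{-1}$ in the disc and $R=XP^{-1}$ outside. Use the constant left factor to set $R(\infty)=1$. The jumps of $R$ are as follows.

- On the circle the jump is $1+O(\hbar)$.
- On $(0,E_0-r)$ it is $1+O(e^{-c/\hbar})$, because $M>0$ in the gap. It tends to $1$ like $E^\Gamma$ at the origin.
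- On the lens boundary outside the disc it is $1+O\big((|q|+|q|^{-1})\,|e^{2i\varphi_N-i\vartheta}|\big)$. There $\operatorname{Im}\vartheta\le1$, $1/q=O(1)$ and $q=O(|k|^2)$. By (A.1) the jump is $1+O(e^{-c|k|/\hbar})$.

The lens boundary consists of arcs of an ellipse and of dilates of a fixed analytic arc. The length of the contour inside any disc is therefore at most a fixed multiple of its radius. By David's theorem [17], the Cauchy operators on these contours are uniformly bounded on $L^2$.

For small $\hbar$, the singular integral equation for $R$ thus has a unique solution, given by its Neumann series. The jumps are analytic, so the contours can be moved locally, and

$$
R=1+O\Big(\frac\hbar{1+|z|}\Big)\tag{A.2}
$$

holds uniformly in $z$ and in large $N$. Cauchy's estimates give the bounds on derivatives.

Undoing the transformations gives, up to an overall sign, the first formula of (3.3) with $k\to q$ and $\varphi\to\varphi_N-\vartheta/2$. In the gap, outside the disc, it gives $v=(a/2\pi i)^{1/2}e^{-i\varphi_N}RPe_1$, where $RPe_1$ has no jump.

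**The limit.** As $N\to\infty$, we have $a,d\to1$, $q\to k$, $\vartheta\to0$ and $\varphi_N\to\varphi$ on bounded sets. By (A.2) the matrices $R$ form a normal family. Their jumps decay uniformly at infinity, so every limit point solves the limiting small-norm problem. That problem has a unique solution. Hence $R$, $v$, $K_N$ and $\Pi$ converge. This gives (3.3), with its second formula read off from $P_{\rm Ai}$.

It remains to control the tails. On $[E_0+r,\Lambda]$ we have $|v|^2=O(ka)$, and $\int_A^\Lambda ka\,E^{-2}dE=O(A^{-1/2})$ uniformly in $N$. By (3.2), the reproducing property passes to the limit.

On $[0,\Lambda/2]$, differentiating $v$ gives $K_N(E,E)\lesssim1/\hbar$. The mass on $[\Lambda/2,\Lambda]$ is at most $N=O(e^{c\sqrt\Lambda}/\hbar)$. The tails of $\int e^{-\beta E}K_N(E,E)\,dE$ are therefore uniformly small. Since $K_N(E_1,E_2)^2\le K_N(E_1,E_1)K_N(E_2,E_2)$, both $\langle Z_R(s)\rangle$ and $C(t)$ converge. This proves Result 1.

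**Proof of (4.2).** In the limit, (A.2) gives $k^{\sigma_3/2}Rk^{-\sigma_3/2}=1+O(\hbar/|k|)$. In the disc, the Airy parametrix adds a relative error $O(\hbar/|k|^3)$. Outside the lens, $\Pi=X\operatorname{diag}(1,0)X^{-1}$, and $P\operatorname{diag}(1,0)P^{-1}=\Pi_0$. Inside the lens,

$$
\Pi=X\begin{pmatrix}1&0\\ \pm e^{2i\varphi}&0\end{pmatrix}X^{-1}.
$$

By (A.1) and $\operatorname{Im}k\ge|\operatorname{Im}z|/2|k|$, the extra entry is bounded by the last term of $\epsilon$. This proves (4.2).

## Appendix B: Proof of the Estimate (4.7)

Fix $E\in[n,n+1]$ and write $\kappa=\theta'(E)$. Let $\omega(\Delta)$ be the variation of $\operatorname{arcsinh}\theta'$ on $[E,E+\Delta]$, and set

$$
\Omega(E)=\int_0^1\omega(\Delta)\min(B^2,\Delta^{-2})\,d\Delta .
$$

Since $\int_n^{n+1}\omega(\Delta)\,dE\le V\Delta$, we have $\int_n^{n+1}\Omega\,dE\le V(\frac12+\log B)$. It therefore suffices to show

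$$
I_\theta(E)-\frac\pi2|\kappa|=O(1+\Omega).\tag{B.1}
$$

Let $\Delta_0$ be the largest number in $(0,1]$ with $\omega(\Delta_0)\le\frac1{10}$.

Suppose first that $\Delta_0<1/B$. Then $\omega\ge\frac1{10}$ on $[1/B,1]$, so $\Omega\ge B/20$. Both terms on the left of (B.1) are $O(B)$, and (B.1) follows.

Now suppose that $\Delta_0\ge1/B$. The same argument gives $1/\Delta_0\le1+10\Omega$. The range $\Delta>\Delta_0$ contributes at most $2/\Delta_0$ to $I_\theta$, which is within the allowed error. If $|\kappa|\le1$, then $\theta'$ is bounded on $[E,E+\Delta_0]$, so the remaining range contributes $O(1)$ and (B.1) holds.

If $|\kappa|>1$, then for $\Delta\le\Delta_0$ the ratio $\theta'(E+\Delta)/\kappa$ equals $1+O(\omega(\Delta))$ and lies in $[\frac12,2]$. Hence $u=|\theta(E+\Delta)-\theta(E)|$ is increasing in $\Delta$, with $u\asymp|\kappa|\Delta$ and

$$
\frac{d\Delta}{\Delta^2}=\big(1+O(\omega)\big)\,|\kappa|\,\frac{du}{u^2}.
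$$

The $O(\omega)$ term contributes $O(\Omega)$, because $(1-\cos u)/\Delta^2\le2\min(B^2,\Delta^{-2})$. The main term is

$$
|\kappa|\int_0^{u(\Delta_0)}\frac{1-\cos u}{u^2}\,du=\frac\pi2|\kappa|+O(1/\Delta_0).
$$

This proves (B.1). ∎
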